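\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\AW}{AW}
\newcommand{\hh}{\tilde H}
\newcommand{\tsz}{t_{\mathrm{sz}}}
\newcommand{\tsh}{t_{\mathrm{sh}}}
\newcommand{\dsz}{d_{\mathrm{sz}}}
\newcommand{\dsh}{d_{\mathrm{sh}}}
\newcommand{\ii}{\boldsymbol{i}}

\begin{document}

\title[A twisted Alexander--Whitney map]
{Szczarba's twisting cochain\\and a twisted Alexander--Whitney map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Franz's theorem that Shih's perturbation
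  procedure, applied to the opposite Eilenberg--Zilber contraction,
  produces Szczarba's twisting cochain. Using Szczarba's operators, we write
  down a chain map from a twisted Cartesian product to the twisted tensor
  product. It is left inverse to the shuffle map and annihilates the
  homotopy, and this determines the perturbed differential.
\end{abstract}

\maketitle

\section{Introduction}

Let \(E=F\times_{\tau}B\) be a twisted Cartesian product with structure
group~\(G\). By the simplicial version of a theorem of
E.~H.~Brown~\cite{Brown:1959}, the homology of~\(E\) can be computed from a
twisted tensor product \(C(F)\otimes_{t}C(B)\). Two classical constructions
provide a suitable twisting cochain \(t\colon C(B)\to C(G)\).
Szczarba's~\cite{Szczarba:1961} is a sum of \(n!\)~terms for each
\((n+1)\)-simplex. Shih's~\cite{Shih:1962} is a perturbation series built
from the Alexander--Whitney map~\(\AW\), the shuffle map~\(\nabla\) and a
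homotopy between \(\nabla\AW\) and the identity. Experiments led
Rubio~\cite[p.~53]{Rubio:1991} to the following statement, which was proved
by Franz~\cite[Thm.~6.2]{Franz:1}. Here \(\hh\) is the mirror image of the
Eilenberg--Mac\,Lane homotopy.

\begin{theorem}
  \label{thm:main}
  For every twisted Cartesian product, Shih's construction applied to the
  opposite Eilenberg--Zilber contraction \((\AW,\nabla,\hh)\) yields
  Szczarba's twisting cochain.
\end{theorem}

Franz's proof has two parts. The longer one establishes identities relating
\(\hh\) to \(\AW\) and~\(\nabla\) on triple products, so that Shih's theory
applies and the series defines a twisting cochain at all. The other one
passes to the Kan loop group of a reduced base and appeals to
Morace--Prout\'e's characterization of Szczarba's
cochain~\cite{MoraceProute}.

The proof given here needs neither part. Szczarba's formula is a sum of
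products in~\(G\), and we replace the first factor of each product by a
simplex of the fibre. This leads to an explicit chain map
\begin{equation}
  A\colon C(F\times_{\tau}B)\to C(F)\otimes_{\tsz}C(B)
  \qquad\text{with}\qquad
  A\,\nabla=1,\quad A\,\hh=0.
\end{equation}
The last two identities involve no cancellation: every unwanted term is
degenerate. Two lines of algebra then show that Szczarba's twisted
differential equals Shih's series, for any base and any fibre. We assume only
the definitions and the basic properties of \(\AW\) and~\(\nabla\). That
Szczarba's and Shih's maps are twisting cochains is part of the conclusion.

We view the terms of Szczarba's formula as the simplices of a triangulated
cube. This idea is due to
Minichiello--Rivera--Zeinalian~\cite{MRZ:1},~\cite{MRZ:2}, who build on a map
of Hinich~\cite{Hinich}; see also~\cite{Franz:3}. We prove what we need of
it. The concluding algebra is an instance of the fixed point approach to
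perturbation theory, compare~\cite{BarnesLambe}. Our contribution is the
formula for~\(A\) together with the vanishing criterion in
Lemma~\ref{thm:vanishing}. A different link between Szczarba's operators and
the Eilenberg--Zilber homotopy, by way of \(A_{\infty}\)-morphisms and cobar
constructions, has been found by
H\"ormann~\cite[\S 5.52, Sec.~6.10]{Hoermann}.

Section~\ref{sec:prelim} contains our conventions. Shih's construction is
recalled in Section~\ref{sec:ez} and Szczarba's in Section~\ref{sec:sz}. We
study the map~\(A\) in Section~\ref{sec:aw} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:compare}.

\section{Preliminaries}
\label{sec:prelim}

We write \(C(X)\) for the normalized chains on a simplicial set~\(X\) over a
fixed commutative ring, \(\Delta\) for the Alexander--Whitney diagonal and
\(\varepsilon\) for the augmentation. Tensor products of maps obey the Koszul
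sign rule. We set \([u,v]=\{u,\dots,v\}\) and \([n]=[0,n]\).

An \(n\)-simplex~\(y\) and a weakly increasing sequence
\(w=(w_{0},w_{1},\dots)\) in~\([n]\) determine a simplex~\(y(w)\); for
instance, \(s_{0}y=y(0,0,1,\dots,n)\). We call \(y\) \emph{degenerate
at~\(k\)} if it lies in the image of~\(s_{k}\). In this case \(y(w)\) does
not change if all entries~\(k+1\) of~\(w\) are replaced by~\(k\). Repeating
this gives the following.
\begin{enumerate}
\item[(D)] If \(y\) is degenerate at \(u,\dots,v-1\) and
  \(u\le w_{r}\le w_{r+1}\le v\), then \(y(w)\) is degenerate at~\(r\).
\end{enumerate}
Sometimes we label the vertices of an \((n-j)\)-simplex~\(y\) by
\(j,\dots,n\). The entries of~\(w\) and the places at which \(y\) is
degenerate then refer to these labels.

Let \(\tau\colon B_{>0}\to G\) be a twisting function with values in a
simplicial group. In terms of \(\sigma(b)=\tau(b)^{-1}\) the axioms read
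\begin{align}
  \label{eq:tw-0}
  \partial_{0}\sigma(b)&=\sigma(\partial_{1}b)\,\sigma(\partial_{0}b)^{-1},
  & \sigma(s_{0}b)&=1, \\
  \label{eq:tw-k}
  \partial_{k}\sigma(b)&=\sigma(\partial_{k+1}b)\quad(k>0),
  & s_{k}\sigma(b)&=\sigma(s_{k+1}b)\quad(k\ge0).
\end{align}
Let \(G\) act on~\(F\) from the right. The simplicial set
\(E=F\times_{\tau}B\) is obtained from \(F\times B\) by changing the zeroth
face map to
\begin{equation}
  \partial_{0}^{\tau}(x,b)=\bigl(\partial_{0}x\cdot\sigma(b),\partial_{0}b\bigr).
\end{equation}
The graded module \(C(E)=C(F\times B)\) thus carries an untwisted
differential~\(d\) and a twisted one \(d^{\tau}=d+\delta\), where
\(\delta=\partial_{0}^{\tau}-\partial_{0}\) in positive degrees. Projecting
the second factor of the diagonal of~\(C(E)\) to the base gives the chain map
\begin{equation}
  \Delta_{E}\colon C(E)\to C(E)\otimes C(B),\qquad
  e=(x,b)\mapsto\sum_{k=0}^{n}e(0,\dots,k)\otimes b(k,\dots,n)
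\end{equation}
for \(e\in E_{n}\). It satisfies
\((\Delta_{E}\otimes1)\Delta_{E}=(1\otimes\Delta)\Delta_{E}\). The front
faces \(e(0,\dots,k)\) are not affected by the twisting.

\section{The opposite Eilenberg--Zilber contraction}
\label{sec:ez}

We write \((\alpha,\beta)\vdash(p,q)\) for a partition of \([0,p+q-1]\) into
sets of sizes \(p\) and~\(q\), and \((-1)^{(\alpha,\beta)}\) for the sign of
this shuffle. We also abbreviate
\(s_{\alpha}=s_{\alpha_{p}}\cdots s_{\alpha_{1}}\) for
\(\alpha=\{\alpha_{1}<\dots<\alpha_{p}\}\). The three maps of the contraction
are
\begin{align}
  \AW(x,y)&=\sum_{p=0}^{n}x(0,\dots,p)\otimes y(p,\dots,n),\\
  \label{eq:shuffle}
  \nabla(x\otimes y)&=\sum_{(\alpha,\beta)\vdash(|x|,|y|)}
    (-1)^{(\alpha,\beta)}\,(s_{\beta}x,s_{\alpha}y),\\
  \label{eq:hh}
  \hh(x,y)&=\sum_{0\le p<m\le n}\;\sum_{(\alpha,\beta)\vdash(p,m-p)}
    (-1)^{m-1+(\alpha,\beta)}\\*
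  \notag
  &\qquad\quad{}\cdot\bigl(s_{\beta}\,x(0,\dots,p,m,\dots,n),\,
    s_{m}s_{\alpha}\,y(p,\dots,n)\bigr),
\end{align}
where \((x,y)\) is an \(n\)-simplex of \(X\times Y\) in the first and last
formula. The latter is the definition from~\cite[Sec.~4]{Franz:1} with
\(m=p+q+1\). Recall that \(\AW\) and~\(\nabla\) are natural chain maps, also
before normalization, and that \(\nabla\) is associative~\cite{EM}. Of the
contraction identities we use only one. For completeness we verify it by the
usual prism computation.

\begin{lemma}
  \label{thm:homotopy}
  We have \(d\hh+\hh d=\nabla\AW-1\).
\end{lemma}

\begin{proof}
  By naturality we may take \(X\) and~\(Y\) to be standard simplices. A
  simplex of \(X\times Y\) is then a weakly increasing sequence
  \(e=(e_{0},\dots,e_{n})\) of vertices. We write \(*\) for concatenation and
  \(P=\nabla\AW\). On non-normalized chains we set
  \begin{equation}
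    h(e)=\sum_{m=0}^{n}(-1)^{m-1}\,P(e_{0},\dots,e_{m})*(e_{m},\dots,e_{n}).
  \end{equation}
  Expanding \(P\) gives the terms of~\eqref{eq:hh} and additional terms with
  \(p=m\), which repeat the vertex~\(e_{m}\). Hence \(h\) induces~\(\hh\).

  The claim is trivial for \(n=0\), so let \(n>0\). Because \(P\) is a chain
  map, the boundary of the \(m\)-th summand is a signed sum of terms in which
  one~\(e_{k}\) is omitted from one of the two lists. The terms with
  \(k\ne m\) add up to \(-h(de)\). Those with \(k=m\) give
  \begin{equation*}
    \sum_{m=0}^{n}\bigl(P(e_{0},\dots,e_{m})*(e_{m+1},\dots,e_{n})
    -P(e_{0},\dots,e_{m-1})*(e_{m},\dots,e_{n})\bigr),
  \end{equation*}
  where empty lists are ignored. This sum telescopes to \(P(e)-e\).
\end{proof}

Now filter \(C(F\times B)\) by the skeleta of~\(B\). The map~\(\hh\)
preserves this filtration. The map~\(\delta\) lowers it: if \(b\) lies in the
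\(l\)-skeleton, then either \(b\) is degenerate at~\(0\), so that
\(\sigma(b)=1\), or \(\partial_{0}b\) lies in the \((l-1)\)-skeleton. Each
chain is therefore killed by some power of~\(\delta\hh\). Shih's differential
on \(C(F)\otimes C(B)\) is
\begin{equation}
  \label{eq:dsh}
  \dsh=d_{\otimes}+\sum_{l\ge0}\AW\,(\delta\hh)^{l}\,\delta\,\nabla,
\end{equation}
where \(d_{\otimes}=d\otimes1+1\otimes d\). His cochain
\(\tsh\colon C(B)\to C(G)\) is read off from the case \(F=G\) as
\begin{equation}
  \label{eq:tsh}
  \tsh(b)=(1\otimes\varepsilon)(\dsh-d_{\otimes})(1\otimes b),
\end{equation}
see \cite[\S II.1]{Shih:1962} or~\cite[Sec.~6.2]{Franz:1}.

\section{Szczarba's operators}
\label{sec:sz}

We state Szczarba's definition in the form given by
Hess--Tonks~\cite[Sec.~1.4]{HessTonks}. Let \(S_{n}\) be the set of integer
sequences \(\ii=(i_{1},\dots,i_{n})\) with \(0\le i_{r}\le n-r\), and put
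\(|\ii|=i_{1}+\dots+i_{n}\). The derived operator of
\(D\colon y\mapsto y(w_{0},\dots,w_{r})\) is
\(D'\colon z\mapsto z(0,w_{0}+1,\dots,w_{r}+1)\). For \(\ii\in S_{n}\) and
\(0\le j\le n\), the operator~\(D_{j,\ii}\) takes \((n-j)\)-simplices to
\(n\)-simplices. It is the identity for \(n=0\), and otherwise
\begin{equation}
  \label{eq:D}
  D_{j,\ii}=\begin{cases}
    D'_{j,(i_{2},\dots,i_{n})}\,s_{0}\,\partial_{i_{1}-j} & \text{if \(j<i_{1}\),}\\
    D'_{j,(i_{2},\dots,i_{n})} & \text{if \(j=i_{1}\),}\\
    D'_{j-1,(i_{2},\dots,i_{n})}\,s_{0} & \text{if \(j>i_{1}\).}
  \end{cases}
\end{equation}
Szczarba's cochain vanishes on vertices and sends \(b\in B_{1}\) to
\(\sigma(b)-1\). For \(b\in B_{n+1}\) with \(n\ge1\) it is
\begin{equation}
  \label{eq:tsz}
  \tsz(b)=\sum_{\ii\in S_{n}}(-1)^{|\ii|}
  \prod_{j=0}^{n}D_{j,\ii}\,\sigma\bigl(b(j,\dots,n+1)\bigr),
\end{equation}
with the factors multiplied in~\(G_{n}\) from left to right. The associated
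operator on \(C(F)\otimes C(B)\) is
\begin{equation}
  \label{eq:dsz}
  \dsz=d_{\otimes}+(\mu\otimes1)(1\otimes\tsz\otimes1)(1\otimes\Delta),
\end{equation}
where \(\mu\colon C(F)\otimes C(G)\to C(F)\) is the shuffle map followed by
the action. We also write \(\mu\) as a product.

Let \(Q_{n}\) be the nerve of the poset of all subsets of~\([n]\) that
contain~\(n\), ordered by reverse inclusion. We identify it with the cube
\(\Delta[1]^{n}\): for \(0\le k<n\), the \(k\)-th coordinate of a subset
is~\(0\) if the subset contains~\(k\), and \(1\) otherwise. Each
\(\ii\in S_{n}\) defines an \(n\)-simplex
\begin{equation}
  U^{\ii}=\bigl([n]=U_{0}\supset U_{1}\supset\dots\supset U_{n}=\{n\}\bigr)
\end{equation}
of~\(Q_{n}\), where \(U_{r}\) arises from~\(U_{r-1}\) by removing the element
in position~\(i_{r}\), counting from~\(0\). Every order of removing
\(0,\dots,n-1\) occurs exactly once, and \(|\ii|\) is its number of
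inversions. Consequently,
\begin{equation}
  \omega_{n}=\sum_{\ii\in S_{n}}(-1)^{|\ii|}\,U^{\ii}\in C(Q_{n})
\end{equation}
is the shuffle product of \(n\)~copies of the fundamental simplex
of~\(\Delta[1]\).

For \(0\le j\le n\) and a vertex~\(V\) of~\(Q_{n}\) we set
\begin{equation}
  m_{j}(V)=\min\bigl(V\cap[j,n]\bigr).
\end{equation}
Applying \(m_{j}\) to the vertices of a simplex~\(U\) of~\(Q_{n}\) gives a
weakly increasing sequence~\(m_{j}U\) in~\([j,n]\). The recursion
\eqref{eq:D} can now be solved, compare~\cite{MRZ:2}.

\begin{lemma}
  \label{thm:closed-form}
  Let \(\ii\in S_{n}\), and let \(y\) be a simplex with vertices labelled
  \(j,\dots,n\). Then \(D_{j,\ii}\,y=y(m_{j}U^{\ii})\).
\end{lemma}

\begin{proof}
  We use induction on~\(n\), the case \(n=0\) being clear. All three cases
  of~\eqref{eq:D} say that
  \begin{equation}
    D_{j,\ii}\,y=D'_{l,(i_{2},\dots,i_{n})}\;y\bigl(j,\,U_{1}\cap[j,n]\bigr),
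  \end{equation}
  where \(U_{1}\cap[j,n]\) is listed in increasing order and \(l\) is the
  number of elements of~\(U_{1}\) below~\(j\). The derived operator keeps the
  initial vertex \(j=m_{j}(U_{0})\) and applies
  \(D_{l,(i_{2},\dots,i_{n})}\) to the remaining ones. The order isomorphism
  \(U_{1}\cong[n-1]\) turns \(m_{j}\) into~\(m_{l}\), so that by induction
  the result is \(m_{j}(U_{1}),\dots,m_{j}(U_{n})\).
\end{proof}

\section{A twisted Alexander--Whitney map}
\label{sec:aw}

Given \(e=(x,b)\in E_{n}\), we set
\begin{equation}
  g_{0}=x,\qquad
  g_{j}=\sigma\bigl(b(j-1,\dots,n)\bigr)\in G_{n-j}\quad(1\le j\le n)
\end{equation}
and label the vertices of~\(g_{j}\) by \(j,\dots,n\). Let \(j\ge1\), and let
\(w\) be a weakly increasing sequence in~\([j,n]\). The simplex
\(g_{j}(j,w)\) arises from~\(g_{j}\) without using~\(\partial_{0}\), so it
equals \(\sigma(b(j-1,j,w))\) by~\eqref{eq:tw-k}. Taking the zeroth face, we
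get
\begin{equation}
  \label{eq:g}
  g_{j}(w)=\sigma\bigl(b(j-1,w)\bigr)\,\sigma\bigl(b(j,w)\bigr)^{-1}.
\end{equation}
We define a simplicial map \(K_{e}\colon Q_{n}\to F\) and a chain
\(\Psi(e)\in C_{n}(F)\) by
\begin{equation}
  K_{e}(U)=g_{0}(m_{0}U)\cdot g_{1}(m_{1}U)\cdots g_{n}(m_{n}U),
  \qquad
  \Psi(e)=(K_{e})_{*}\,\omega_{n}.
\end{equation}
For example, if \(n=2\), then
\begin{equation*}
  \Psi(x,b)=x\cdot\sigma(b(0112))\,\sigma(b(1222))
  -x(002)\cdot\sigma(b(0122))\,\sigma(b(1222)).
\end{equation*}

The following criterion is the key to our proof.

\begin{lemma}
  \label{thm:vanishing}
  Let \(e=(x,b)\in E_{n}\).
  \begin{enumroman}
  \item \label{van-1}
    If \(e\) is degenerate, then \(\Psi(e)=0\).
  \item \label{van-2}
    If \(b\) is degenerate at \(0,\dots,n-1\), then \(\Psi(e)=x\).
  \item \label{van-3}
    Let \(0\le u<v\le n\). Assume that \(b\) is degenerate at
    \(0,\dots,u-1\) and \(x\) at \(u,\dots,v-1\). If \(v<n\), assume also
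    that \(b\) is degenerate at~\(v\). Then \(\Psi(e)=0\).
  \end{enumroman}
\end{lemma}

\begin{proof}
  Let \(U=U^{\ii}\) be such that \(K_{e}(U)\) is non-degenerate. Consider the
  step from \(U_{r}\) to \(U_{r+1}=U_{r}\setminus\{l\}\). Those \(m_{j}\)
  with \(m_{j}(U_{r})=l\) jump from~\(l\) to the next element of~\(U_{r}\),
  and the others do not change. In particular, only indices \(j\le l\) can
  jump. A product of simplices that are all degenerate at~\(r\) is itself
  degenerate at~\(r\). Hence:
  \begin{enumerate}
  \item[(\(*\))] For each~\(r\) there is a~\(j\) such that \(m_{j}\) jumps in
    this step and \(g_{j}(m_{j}U)\) is not degenerate at~\(r\).
  \end{enumerate}

  \emph{Claim. If \(b\) is degenerate at~\(k\), then \(m_{0}\) jumps from
  \(k\) to~\(k+1\) in some step, and \(x\) is not degenerate at~\(k\).}

  Indeed, \eqref{eq:tw-0} and~\eqref{eq:tw-k} show that \(g_{k+1}=1\) and
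  that \(g_{1},\dots,g_{k}\) are degenerate at~\(k\). Look at the first step
  that removes \(k\) or~\(k+1\). If it removed~\(k+1\), then only
  \(m_{k+1}\) would jump, contradicting~(\(*\)). So it removes~\(k\), and all
  jumps go from \(k\) to~\(k+1\). By~(D), the index in~(\(*\)) must be
  \(j=0\), and \(g_{0}=x\) cannot be degenerate at~\(k\). This proves the
  claim.

  Part~\ref{van-1} follows at once. In part~\ref{van-2} the claim forces
  \(m_{0}U=(0,\dots,n)\), that is, \(\ii=(0,\dots,0)\). The corresponding
  term is~\(x\) because \(g_{1},\dots,g_{n}\) are all equal to~\(1\).

  The sequence~\(m_{0}U\) starts at~\(0\) and ends at~\(n\). In
  part~\ref{van-3} it therefore contains both \(u\) and~\(v\), by the claim.
  Thus, in the step that removes~\(u\), the value of~\(m_{0}\) jumps from
  \(u\) to at most~\(v\). By~(D), the index in~(\(*\)) is not~\(0\). Nor is
  it one of \(1,\dots,u\), because \(g_{1},\dots,g_{u}\) are equal to~\(1\).
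  This contradiction shows that all terms of~\(\Psi(e)\) are degenerate.
\end{proof}

By part~\ref{van-1} we obtain a linear map \(\Psi\colon C(E)\to C(F)\). Take
\(F=G\) and \(b\in B_{n+1}\) with \(n\ge0\). According to
Lemma~\ref{thm:closed-form}, the sum in~\eqref{eq:tsz} is
\(\Psi(\sigma(b),\partial_{0}b)\). Hence
\begin{equation}
  \label{eq:Psi-t}
  \Psi\bigl(\sigma(b),\partial_{0}b\bigr)=\begin{cases}
    \tsz(b)+1 & \text{if \(n=0\),}\\
    \tsz(b) & \text{if \(n>0\).}
  \end{cases}
\end{equation}
Moreover, \(\Psi(1,\partial_{0}b)\) equals~\(1\) for \(n=0\), and it vanishes
for \(n>0\) by part~\ref{van-3} with \(u=0\) and \(v=n\). So
\(\tsz(b)=\Psi\,\delta(1,b)\), which shows that \(\tsz\) is well-defined on
normalized chains. (For another proof see~\cite[App.~B]{Franz:2}.)

\begin{lemma}
  \label{thm:boundary}
  For any fibre~\(F\) we have
  \(\Psi\,d^{\tau}=d\,\Psi+\mu\,(\Psi\otimes\tsz)\,\Delta_{E}\).
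\end{lemma}

\begin{proof}
  Both sides vanish in degree~\(0\). Let \(e=(x,b)\in E_{n}\) and
  \(0\le k<n\). We restrict \(K_{e}\) to the two facets of~\(Q_{n}\) on which
  the \(k\)-th coordinate is constant. Faces of~\(e\) are taken in~\(E\).

  The subsets not containing~\(k\) form a copy of~\(Q_{n-1}\), based on the
  set \([n]\setminus\{k\}\). For a simplex~\(U\) of this facet, the sequences
  \(m_{k}U\) and \(m_{k+1}U\) are equal, say to~\(w\). Using~\eqref{eq:g} for
  \(k>0\), we find
  \begin{equation}
    g_{k}(w)\,g_{k+1}(w)=\begin{cases}
      \bigl(\partial_{0}x\cdot\sigma(b)\bigr)(w) & \text{if \(k=0\),}\\
      \sigma\bigl(b(k-1,w)\bigr)\,\sigma\bigl(b(k+1,w)\bigr)^{-1}
      & \text{if \(k>0\),}
    \end{cases}
  \end{equation}
  where \(\partial_{0}x\cdot\sigma(b)\) has the labels \(1,\dots,n\). This is
  the factor of~\(K_{\partial_{k}e}\) belonging to the vertex~\(k+1\).
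  By~\eqref{eq:g}, the other factors of~\(K_{e}\) agree with the other
  factors of~\(K_{\partial_{k}e}\). So the restriction
  is~\(K_{\partial_{k}e}\).

  The subsets containing~\(k\) form a copy of \(Q_{k}\times Q_{n-k-1}\) via
  \(V\mapsto(V\cap[0,k],V\cap[k+1,n])\). Here \(m_{0},\dots,m_{k}\) depend
  only on the first component and take values in~\([0,k]\). By~\eqref{eq:g},
  the corresponding factors multiply to~\(K_{e(0,\dots,k)}\). The remaining
  factors depend only on the second component. By definition, their product
  is the \(G\)-valued map \(K_{(\sigma(c_{k}),\partial_{0}c_{k})}\), where
  \(c_{k}=b(k,\dots,n)\).

  Since the shuffle map is an associative chain map, \(d\omega_{n}\) is the
  sum over all~\(k\) of \((-1)^{k}\omega_{n-1}\) on the first facet and
  \(-(-1)^{k}\,\nabla(\omega_{k}\otimes\omega_{n-k-1})\) on the second.
  Applying \(K_{e}\) and then~\eqref{eq:Psi-t}, we get
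  \begin{align}
    d\,\Psi(e)
    &=\sum_{k=0}^{n-1}(-1)^{k}\Bigl(\Psi(\partial_{k}e)
      -\Psi\bigl(e(0,\dots,k)\bigr)\cdot
      \Psi\bigl(\sigma(c_{k}),\partial_{0}c_{k}\bigr)\Bigr)\\*
    \notag
    &=\sum_{k=0}^{n}(-1)^{k}\,\Psi(\partial_{k}e)
      -\sum_{k=0}^{n-1}(-1)^{k}\,\Psi\bigl(e(0,\dots,k)\bigr)\cdot\tsz(c_{k}).
  \end{align}
  The new term \((-1)^{n}\Psi(\partial_{n}e)\) comes from the summand~\(1\)
  in~\eqref{eq:Psi-t} for the edge~\(c_{n-1}\). As \(\tsz\) vanishes on
  vertices, this is the desired identity.
\end{proof}

Our twisted Alexander--Whitney map is \(A=(\Psi\otimes1)\,\Delta_{E}\), that
is,
\begin{equation}
  \label{eq:A}
  A\colon C(E)\to C(F)\otimes C(B),\qquad
  e=(x,b)\mapsto\sum_{k=0}^{n}\Psi\bigl(e(0,\dots,k)\bigr)\otimes b(k,\dots,n).
\end{equation}

\begin{proposition}
  \label{thm:A}
  We have \(A\,d^{\tau}=\dsz\,A\), \(A\,\hh=0\) and \(A\,\nabla=1\).
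\end{proposition}

\begin{proof}
  Because \(\Delta_{E}\) is a coassociative chain map,
  Lemma~\ref{thm:boundary} gives
  \begin{align}
    A\,d^{\tau}&=(\Psi\,d^{\tau}\otimes1+\Psi\otimes d)\,\Delta_{E}\\*
    \notag
    &=d_{\otimes}A+(\mu\otimes1)(\Psi\otimes\tsz\otimes1)
      (1\otimes\Delta)\,\Delta_{E}=\dsz\,A.
  \end{align}

  Let \(e=(x,b)\) be one of the simplices on the right-hand side
  of~\eqref{eq:hh}. Then \(x\) is degenerate at each element of~\(\beta\) and
  \(b\) at each element of \(\alpha\cup\{m\}\). These two sets
  partition~\([m]\), and \(\beta\) is not empty. For \(k\le m\), the second
  factor of the \(k\)-th term of~\(A(e)\) is degenerate. For \(k>m\), the
  first factor vanishes by Lemma~\ref{thm:vanishing}\,\ref{van-3}, where
  \(u=\min\beta\) and \(v\) is the least element of \(\alpha\cup\{m\}\)
  above~\(u\). Thus \(A(e)=0\).

  Finally, let \(e=(s_{\beta}x,s_{\alpha}y)\) be one of the simplices
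  in~\eqref{eq:shuffle}, and consider the \(k\)-th term of~\(A(e)\). If
  \(\alpha\) has an element~\(\ge k\), then the second factor is degenerate.
  If \(\beta\) has an element~\(<k\), then the first factor vanishes by
  Lemma~\ref{thm:vanishing}\,\ref{van-3}, where \(u=\min\beta\) and \(v\) is
  the least element of \(\alpha\cup\{k\}\) above~\(u\). This leaves only the
  identity shuffle with \(k=|x|\). By
  Lemma~\ref{thm:vanishing}\,\ref{van-2} it contributes \(x\otimes y\).
\end{proof}

\section{Comparing the twisting cochains}
\label{sec:compare}

We can now prove Theorem~\ref{thm:main}, in the following more precise form.

\begin{theorem}
  For any twisted Cartesian product \(F\times_{\tau}B\) we have
  \begin{equation*}
    A=\sum_{l\ge0}\AW\,(\delta\hh)^{l},\qquad
    \dsh=\dsz,\qquad
    \tsh=\tsz.
  \end{equation*}
  Moreover, \(t=\tsh=\tsz\) satisfies the twisting cochain condition
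  \(dt+td=t\cup t\), where \(t\cup t=\mu\,(t\otimes t)\,\Delta\).
\end{theorem}

\begin{proof}
  By Lemma~\ref{thm:homotopy} and Proposition~\ref{thm:A},
  \begin{equation}
    A\,\delta\hh=A\,d^{\tau}\hh-A\,d\hh
    =\dsz\,A\hh-A\,(\nabla\AW-1-\hh d)=A-\AW.
  \end{equation}
  Since each chain is killed by a power of~\(\delta\hh\), iterating the
  identity \(A=\AW+A\,\delta\hh\) proves the first formula. It turns
  \eqref{eq:dsh} into
  \begin{equation}
    \dsh=d_{\otimes}+A\,\delta\,\nabla
    =A\,(d+\delta)\,\nabla=\dsz\,A\,\nabla=\dsz,
  \end{equation}
  where we have used \(A\,d\,\nabla=A\,\nabla d_{\otimes}=d_{\otimes}\).

  Now let \(F=G\) and \(b\in B_{n}\). From \eqref{eq:tsh}
  and~\eqref{eq:dsz} we obtain
  \begin{equation}
    \tsh(b)=\sum_{k=0}^{n}\tsz\bigl(b(0,\dots,k)\bigr)\,
    \varepsilon\bigl(b(k,\dots,n)\bigr)=\tsz(b).
  \end{equation}
  Lastly, \(\dsz^{2}=\dsz^{2}\,A\,\nabla=A\,(d^{\tau})^{2}\,\nabla=0\).
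  Expanding \((1\otimes\varepsilon)\,\dsz^{2}(1\otimes b)=0\) gives
  \(d\,t(b)+t(db)-(t\cup t)(b)=0\).
\end{proof}

\end{document}
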